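# The membrane limit of injective deformations: self-contact can cost energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the 3D–2D membrane limit of frame-indifferent nonlinear elasticity under the constraint that matter does not interpenetrate. For $C^1$ embeddings of the plate and every growth exponent $1<p<\infty$, the $\Gamma$-limit is the relaxation of the Le Dret–Raoult energy over embedded surfaces. Beneš­ová, Campbell, Hencl and Kružík asked whether the uniform, weak and strong closures of embedded surfaces coincide, as they do for planar curves. The answer is no. We construct a weak $W^{1,2}$ limit of embeddings that is not a strong limit, and compute exactly the extra energy it carries. For $p>2$ we determine the limit explicitly at every $C^1$ immersion.

## 1. The problem and the results

### Previous work

Le Dret and Raoult [LR] derived the nonlinear membrane energy without any invertibility constraint. Ben Belgacem [BB] and Anza Hafsa and Mandallena [AM] included the local constraint $\det\nabla y>0$; see [NPP] for a recent Young measure version.

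Much less is known about global injectivity. Pantz [Pa] proposed the closure of embeddings as the admissible class for thin bodies. Olbermann and Runa [OR] excluded certain crossings at energies below the membrane scaling. Davoli, Kružík, Piovano and Stefanelli [DKPS] obtained film limits under additional approximability or injectivity assumptions.

The best previous result is that of Benešová, Campbell, Hencl and Kružík [BCHK], for the reduction from a planar strip to a planar curve. They prove that, for $1<p<\infty$, three properties of a curve are equivalent:

1. It is a uniform limit of injective maps bounded in $W^{1,p}$.
2. It is a weak $W^{1,p}$ limit of injective maps.
3. It is a strong $W^{1,p}$ limit of injective maps.

They deduce, for $p\ge2$, that the $\Gamma$-limit is the classical energy on this class and $+\infty$ elsewhere. In [BCHK, Section 3] they ask whether the equivalence holds for thin films $\mathbb R^2\to\mathbb R^3$, a question they describe as widely open. They also ask for a checkable characterization of non-interpenetration.

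### Setting

Let $\omega\subset\mathbb R^2$ be a bounded smooth domain, $\Omega_h=\omega\times(-h/2,h/2)$, and $1<p<\infty$. Matrices carry the Frobenius norm, and symmetric matrices are ordered as quadratic forms. For $W:\mathbb R^{3\times3}\to[0,\infty]$ put
$$W_0(F)=\inf_{b\in\mathbb R^3}W(F|b),\qquad F\in\mathbb R^{3\times2}.$$
We assume:

- $W$ is finite and continuous on $\{\det>0\}$, and is $+\infty$ elsewhere.
- $W(RM)=W(M)$ for all $R\in SO(3)$.
- $W(M)\ge c|M|^p-C$ with $c>0$, and $W_0(F)\le C(1+|F|^p)$ whenever $F^TF\ge\mathrm{Id}$.

For $p=2$ this includes the neo-Hookean densities $\mu|M|^2+H(\det M)$, with $\mu>0$ and $H\ge0$ continuous on $(0,\infty)$.

Let $f$ be the largest finite quasiconvex function below $W_0$. The Le Dret–Raoult energy is
$$I(u)=\int_\omega f(\nabla u)\,dx\quad\text{on }W^{1,p}(\omega;\mathbb R^3),$$
extended by $+\infty$ to $L^p$.

Let $\mathrm{Emb}$ be the set of $C^1$ embeddings $\bar\omega\to\mathbb R^3$. Let $\mathrm{Inj}$ be the set of continuous injective maps in $W^{1,p}(\omega;\mathbb R^3)$. Define
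$$I_{\rm emb}(u)=\inf\{\liminf_k I(u_k):u_k\in\mathrm{Emb},\ u_k\to u\text{ in }L^p\},$$
and define $I_{\rm inj}$ in the same way using $\mathrm{Inj}$.

Let $\mathcal A_h$ be any class of continuous injective maps in $W^{1,p}(\Omega_h;\mathbb R^3)$ that contains all $C^1$ embeddings of $\bar\Omega_h$. Write $\bar y$ for the average of $y$ over the thickness, and set
$$J_h(y)=\frac1h\int_{\Omega_h}W(\nabla y)\,dx,$$
$$J^-(u)=\inf\{\liminf_{h\to0}J_h(y_h):y_h\in\mathcal A_h,\ \bar y_h\to u\text{ in }L^p\}.$$
Define $J^+$ likewise with $\limsup$. These are the lower and upper $\Gamma$-limits, and both are lower semicontinuous in $L^p$.

### New results

**Theorem 1 (the membrane limit).** For every $1<p<\infty$,
$$I\le I_{\rm inj}\le J^-\le J^+\le I_{\rm emb}.$$
In particular, $J^-=J^+=I$ on the strong $W^{1,p}$ closure of $\mathrm{Emb}$. If $\mathcal A_h$ is the class of $C^1$ embeddings, then the $\Gamma$-limit exists everywhere and equals $I_{\rm emb}$.

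**Theorem 2 (the closures differ).** There are a disc $\omega$ and a Lipschitz map $u_*:\bar\omega\to\mathbb R^3$ with the following properties.

(a) It is not a uniform limit of continuous injective maps. Hence $J^-(u_*)=+\infty$ for $p>2$.

(b) For $p<2$ it is a strong $W^{1,p}$ limit of smooth embeddings. Hence $J^\pm(u_*)=I(u_*)$.

(c) For $p=2$ it is a weak limit of smooth embeddings, but every sequence $u_k\in\mathrm{Inj}$ with $u_k\rightharpoonup u_*$ in $W^{1,2}$ satisfies
$$\liminf_k\int_\omega|\nabla u_k-\nabla u_*|^2\ge8\pi.$$
The constant is attained by a sequence of smooth embeddings.

(d) Let $p=2$. Let $\mu_-,\mu_+\in(0,\infty)$ be the lower and upper limits of $f(F)/|F|^2$ as $|F|\to\infty$. For every $\lambda>0$,
$$I(\lambda u_*)+8\pi\mu_-\lambda^2\le J^-(\lambda u_*)\le J^+(\lambda u_*)\le I(\lambda u_*)+8\pi\mu_+\lambda^2.$$
For neo-Hookean materials this gives $J^\pm(\lambda u_*)=I(\lambda u_*)+8\pi\mu\lambda^2$.

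Thus the equivalence of [BCHK] fails for surfaces for every $1<p\le2$.

At $p=2$ the analogue of their dimension reduction theorem fails too, whichever admissible set is chosen. Indeed, **there is no density $g$ such that $J^-(u)=\int_\omega g(\nabla u)$ whenever $J^-(u)<\infty$.** Affine maps are strong limits of embeddings, so Theorem 1 would force $g=f$, contradicting (d).

For the last result, let $u\in C^1(\bar\omega;\mathbb R^3)$ be an immersion. Its fibres are finite. Put
$$\Delta=\{(x,y)\in\omega\times\omega:x\ne y,\ u(x)=u(y)\}.$$
The *sheet of $x$* is the image of a small neighbourhood of $x$. A *layer ordering* is a continuous map $\sigma:\Delta\to S^2$ such that:

- **(L1)** For $(x,y)\in\Delta$, both sheets are normal to $\sigma(x,y)$ at $u(x)$. With $\sigma(x,y)$ as the upward direction, the sheet of $x$ lies weakly above that of $y$ near $u(x)$.
- **(L2)** Each fibre in $\omega$ can be listed as $x_1,\dots,x_m$ so that $\sigma(x_i,x_j)=\operatorname{sign}(i-j)\,\nu$ for $i\ne j$, with a single unit vector $\nu$.

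**Theorem 3 (immersions).** For a $C^1$ immersion $u$ of $\bar\omega$, the following are equivalent:

(a) $u$ is a locally uniform limit in $\omega$ of continuous injective maps;

(b) $u$ has a layer ordering;

(c) $u$ is a $C^1(\bar\omega)$ limit of embeddings.

For $p>2$, $J^\pm(u)=I(u)$ if these conditions hold, and $J^\pm(u)=+\infty$ otherwise.

**What is not proved.** For $p\ne2$ we do not decide whether the weak and strong closures agree at all Sobolev maps. We also do not prove $I_{\rm inj}=I_{\rm emb}$ in general. For the largest class $\mathcal A_h$, the limit is therefore identified only where our bounds coincide.

### Method and credit

The starting point is the analysis by Ferreira and Zappale [FZ] of a string attached to a membrane, which builds on [GGLM]. There the junction constraint survives only for $p>2$. For $p\le2$ a point has zero $p$-capacity, and a capacitary cut-off removes the constraint at no cost.

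We apply this idea to a junction created by self-contact: part of a surface collapses to a string and runs into another sheet. The logarithmic cut-off draws that sheet into a sleeve around the string for free. Injectivity then forces the sleeve to close around whatever hangs on the string, and at $p=2$ this has a definite price.

Bubbling of this kind in bulk elasticity goes back to Conti and De Lellis [CD]. It separates weak from strong limits of homeomorphisms of three-dimensional domains [DHM], and its cost was computed in the axisymmetric setting in [BHMR]. Our lower bound assumes no symmetry of the approximating surfaces.

Theorem 1 needs a different ingredient, because the test maps defining $f$ may intersect themselves. Lemma 5 unfolds them without lengthening any curve. We also use Pipkin's tension-field idea [Pi] and, as in [CM], the Nash–Kuiper theorem. Layer orderings are familiar from the mathematics of paper folding.

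## 2. Cited results

We write $B_s$ for the disc of radius $s$ about the origin, and $B=B_1$. A map is *monotone* if it is continuous, onto, and has connected fibres. Besides standard degree theory and $BV$ theory, we use the following.

**(T1)** [D] Let $V\ge0$ be a Borel function on $\mathbb R^{3\times2}$ with $V\le C(1+|\cdot|^p)$. Its quasiconvex envelope is continuous and equals
$$QV(F)=\inf\Big\{\frac1{|B|}\int_BV(\nabla v):v\text{ Lipschitz},\ v(x)=Fx\text{ on }\partial B\Big\}.$$
The functional $\int QV(\nabla u)$ is sequentially weakly lower semicontinuous on $W^{1,p}$.

**(T2)** [N, K] Let $g$ be a smooth metric on $\bar\omega$, and let $u:\bar\omega\to\mathbb R^3$ be a smooth embedding with $\nabla u^T\nabla u<g$. Then $u$ is a uniform limit of $C^1$ embeddings $w$ with $\nabla w^T\nabla w=g$.

**(T3)** [PS, a special case of Theorem 1.2] Let $\psi:\bar B\to\bar B$ be continuous and equal to the identity on $\partial B$. Suppose that, for every closed convex $K\subset\mathbb R^2$, each component of $\bar B\setminus\psi^{-1}(K)$ meets $\partial B$. Then $\psi$ is monotone.

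**(T4)** [IO, IKO] Let $D$ be a disc. Let $\psi:\bar D\to\bar D$ be a monotone $W^{1,p}$ map, $1<p<\infty$, equal to the identity on $\partial D$. Then $\psi$ is a limit, uniformly and in $W^{1,p}$, of homeomorphisms of $\bar D$ that fix $\partial D$ pointwise and are smooth diffeomorphisms of $D$.

**(T5)** [FMP, Lemma 1.2] Every bounded sequence in $W^{1,2}(\omega;\mathbb R^3)$ has a subsequence $w_k$ for which there are Lipschitz maps $z_k$ with $|\{z_k\ne w_k\}|\to0$ and $|\nabla z_k|^2$ equi-integrable.

## 3. Proof of Theorem 1

### The density

Two $3\times2$ matrices with the same metric $F^TF$ differ by an element of $SO(3)$. Hence $W_0(F)$ depends only on $F^TF$. Also, $W_0$ is upper semicontinuous, and it is finite exactly at rank two. Define
$$V(F)=\inf\{W_0(G):G^TG>F^TF\}.$$

**Lemma 4.** The function $V$ is upper semicontinuous and nondecreasing in $F^TF$. It satisfies $c|F|^p-C\le V(F)\le C(1+|F|^p)$, and $QV=f$.

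*Proof.* The first two properties and the lower bound follow from the definition. For the upper bound take $G^TG=F^TF+\mathrm{Id}$. At rank two, taking $G=(1+\varepsilon)F$ gives $V\le W_0$. Thus $QV\le W_0$ everywhere.

Conversely, let $g\le W_0$ be finite and quasiconvex. Then
$$\tilde g(F)=\max_{R\in SO(3)}g(RF)$$
is rank-one convex, lies below $W_0$, and depends only on $F^TF$. Let $n$ be a unit vector orthogonal to the range of $F$, and let $a\in\mathbb R^2$. Both matrices $F\pm n\otimes a$ have metric $F^TF+a\otimes a$, so $\tilde g(F)\le\tilde g(F+n\otimes a)$. Applying this twice shows that $\tilde g$ is nondecreasing in the metric. Hence $g\le\tilde g\le V$, and so $g\le QV$. ∎

Consequently $f$ has $p$-growth from above and below, and $I$ is continuous on $W^{1,p}$ and lower semicontinuous on $L^p$. Fatou's lemma, applied to $C(1+|\cdot|^p)-V$, gives
$$F_j\to F\text{ in }L^p\quad\Longrightarrow\quad\limsup_j\int V(F_j)\le\int V(F).\tag{1}$$

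**Lemma 5 (unfolding).** Let $F$ have rank two and let $\delta>0$. There is a $W^{1,p}$ homeomorphism $\psi$ of $\bar B$, equal to the identity on $\partial B$, such that
$$\frac1{|B|}\int_BV(F\nabla\psi)<f(F)+\delta.$$

*Proof.* By (T1), choose a Lipschitz map $v$ with $v=Fx$ on $\partial B$ and $|B|^{-1}\int_BV(\nabla v)<f(F)+\delta$. Let $\mathcal K$ be the set of Lipschitz maps $\psi:\bar B\to\mathbb R^2$ that equal the identity on $\partial B$ and satisfy
$$(F\nabla\psi)^T(F\nabla\psi)\le\nabla v^T\nabla v\quad\text{a.e.}$$
It is nonempty: let $F\psi$ be the orthogonal projection of $v$ onto the range of $F$. It is also convex, and bounded and closed in $W^{1,2}$. So $\int_B|F\nabla\psi|^2$ has a unique minimizer $\psi\in\mathcal K$.

Let $K\subset\mathbb R^2$ be nonempty, closed and convex. Suppose a component $U$ of $\bar B\setminus\psi^{-1}(K)$ misses $\partial B$. Then $U$ is open and $\psi(\partial U)\subset K$. Let $\Pi$ be the nearest-point projection onto $K$ for the Euclidean norm $\xi\mapsto|F\xi|$. It is $1$-Lipschitz for that norm. Replacing $\psi$ by $\Pi\circ\psi$ on $U$ gives a different element of $\mathcal K$ with no larger energy. This contradicts uniqueness.

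So every such component meets $\partial B$. Taking $K=\bar B$ shows that $\psi(\bar B)\subset\bar B$, and (T3) shows that $\psi$ is monotone. By Lemma 4, $V(F\nabla\psi)\le V(\nabla v)$ a.e. Now approximate $\psi$ using (T4) and apply (1). ∎

**Lemma 6 (smooth selection).** Let $\ell(x,s)$ be continuous on $\bar\omega\times\mathbb R^m$ and concave in $s$. Suppose every set $O_x=\{s:\ell(x,s)>0\}$ is nonempty. Let $w\ge0$ be finite and upper semicontinuous on $\{\ell>0\}$. For each $\delta>0$ there is a smooth map $s$ on $\bar\omega$ with $s(x)\in O_x$ and
$$\int_\omega w(x,s(x))\,dx\le\int_\omega\inf_{O_x}w(x,\cdot)\,dx+\delta.$$

*Proof.* Take a dense sequence $(s_i)$ in $\mathbb R^m$. The functions
$$\min\{w(x,s_i):i\le N,\ \ell(x,s_i)>1/N\}$$
decrease to $\inf_{O_x}w(x,\cdot)$, and by compactness they are bounded for large $N$. This gives a bounded measurable selection with $\ell>1/N$ and error below $\delta/2$.

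Its smooth local averages converge to it a.e. By concavity and uniform continuity, they eventually satisfy $\ell\ge1/(2N)$. Since $w$ is bounded on compact subsets of $\{\ell>0\}$, the reverse Fatou lemma finishes the proof. ∎

### Lower bound

Let $y_h\in\mathcal A_h$ have bounded energy along a sequence $h\to0$, with $\bar y_h\to u$. Almost every slice $y_h(\cdot,t)$ belongs to $\mathrm{Inj}$. Since $f(F)\le W(F|b)$, we can choose such a slice $u_h$ with $I(u_h)\le J_h(y_h)$. Moreover,
$$\|u_h-\bar y_h\|_{L^p}^p\le h^{p-1}\int_{\Omega_h}|\partial_3y_h|^p\le Ch^p.$$
Thus $J^-\ge I_{\rm inj}\ge I$. If the $y_h$ are $C^1$ embeddings, then $u_h\in\mathrm{Emb}$, so for that class $J^-\ge I_{\rm emb}$.

### Upper bound

*Step 1: $J^+(u)\le\int_\omega W_0(\nabla u)$ for $u\in\mathrm{Emb}$.*

Apply Lemma 6 with $\ell(x,b)=\det(\nabla u(x)|b)$. We obtain a smooth $b$ with positive determinant on $\bar\omega$ and
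$$\int_\omega W(\nabla u|b)\le\int_\omega W_0(\nabla u)+\delta.$$
The map $y=u+x_3b$ is an immersion along the compact set $\bar\omega\times\{0\}$ and is injective there. It therefore embeds $\bar\Omega_h$ for small $h$. Finally, $\bar y=u$ and $J_h(y)\to\int_\omega W(\nabla u|b)$.

*Step 2: $J^+(u)\le\int_\omega V(\nabla u)$ for smooth embeddings $u$.*

Regard $W_0$ as a function of the metric. Apply Lemma 6 with $\ell(x,g)$ equal to the least eigenvalue of $g-\nabla u^T\nabla u$. This gives a smooth metric $g>\nabla u^T\nabla u$ whose $W_0$-energy is at most $\int_\omega V(\nabla u)+\delta$. Apply Step 1 to the isometric embeddings given by (T2), and use the lower semicontinuity of $J^+$.

*Step 3: $J^+(u)\le I(u)$ for smooth embeddings $u$.*

Extend $u$ to a smooth embedding of a neighbourhood of $\bar\omega$. Fix $\delta>0$. For $x\in\omega$, let $\psi_x$ be given by Lemma 5 with $F=\nabla u(x)$. By (1), for all sufficiently small $r$, the map $\Psi(z)=x+r\psi_x((z-x)/r)$ satisfies
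$$\int_{B(x,r)}V(\nabla(u\circ\Psi))\le\int_{B(x,r)}\big(f(\nabla u)+2\delta\big).$$

By Vitali's covering theorem, finitely many disjoint closed discs of this kind, contained in $\omega$ and of radius less than $\delta$, cover all of $\omega$ except a set of measure less than $\delta$. Define $\Psi$ as above on these discs and as the identity elsewhere. Then $\Psi$ is a Sobolev homeomorphism of the plane, $|\Psi-\mathrm{id}|\le2\delta$, and
$$\int_\omega V(\nabla(u\circ\Psi))\le I(u)+C_u\delta.$$

Apply (T4) on a large disc containing $\bar\omega$ to obtain diffeomorphisms $\Psi_j\to\Psi$. For large $j$ the maps $u\circ\Psi_j$ are smooth embeddings of $\bar\omega$, and they converge to $u\circ\Psi$ in $W^{1,p}$. Step 2, lower semicontinuity and (1) give $J^+(u\circ\Psi)\le I(u)+C_u\delta$. Let $\delta\to0$.

Smooth embeddings are $C^1$-dense in $\mathrm{Emb}$, so $J^+\le I$ on $\mathrm{Emb}$. Lower semicontinuity gives $J^+\le I_{\rm emb}$. Finally, $I_{\rm emb}=I$ on the strong closure of $\mathrm{Emb}$, because $I$ is strongly continuous. ∎

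## 4. Proof of Theorem 2

### The map

Let $\omega=B_5$, with polar coordinates $(r,\theta)$. A profile $\gamma=(\rho,z)$ on $[0,5]$ generates the map
$$(r,\theta)\mapsto(\rho(r)\cos\theta,\ \rho(r)\sin\theta,\ z(r)).$$
Let $u_*$ be generated by
$$\gamma_*(r)=\begin{cases}
(3\sin\pi r,\ 3\cos\pi r),&0\le r\le1,\\
(0,\ 2r-5),&1\le r\le2,\\
(\sin\pi(r-2),\ -\cos\pi(r-2)),&2\le r\le3,\\
(0,\ 3r-8),&3\le r\le4,\\
(\sin\pi(r-4),\ 5-\cos\pi(r-4)),&4\le r\le5.
\end{cases}$$

This map is Lipschitz. The unit disc covers a sphere of radius $3$. A string starts at its south pole, runs up the axis, and pierces its north pole. The string carries two unit spheres, which we call beads:

- the image of $A_0=\{2<r<3\}$, centred at $c_0=0$, inside the large sphere;
- the image of $A_1=\{4<r<5\}$, centred at $c_1=5e_3$, outside it.

We orient closed surfaces so that $u_*|_{B_1}$ has winding number $1$ about the origin.

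### Proof of (a)

Suppose continuous injective maps $u_k$ converge uniformly to $u_*$. Close the surface $u_k|_{B_{5/4}}$ by the cone over its boundary with vertex $(0,0,-5/2)$. These cones shrink to their vertex.

For large $k$, the path $u_k(r,0)$, $5/2\le r\le9/2$, misses the closed surface. Yet the winding number is $1$ at its starting point and $0$ at its end point, a contradiction.

For $p>2$, weak $W^{1,p}$ convergence implies uniform convergence. Hence $J^-(u_*)\ge I_{\rm inj}(u_*)=+\infty$. ∎

### The approximating embeddings

For small $\varepsilon>0$ put
$$\rho_\varepsilon=\varepsilon+3\sin\pi\varepsilon,\qquad z_\varepsilon=5-\sqrt{(1+2\varepsilon)^2-\rho_\varepsilon^2},\qquad\tau=\varepsilon e^{-1/\varepsilon}.$$
Then $3<z_\varepsilon<4$. Define a profile in three pieces.

- **The bubble, $0\le r\le\tau$.** Consider the part $\{z\ge z_\varepsilon\}$ of the sphere with centre $c_1$ and radius $1+2\varepsilon$. Parametrize it conformally by inverse stereographic projection. Its rim has radius $\rho_\varepsilon$.
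- **The sleeve, $\tau\le r\le\varepsilon$.** Keep $\rho=\rho_\varepsilon$. Let $z$ decrease from $z_\varepsilon$ to $3\cos\pi\varepsilon$ as an affine function of $\log r$.
- **The rest, $\varepsilon\le r\le5$.** Use $\gamma_*(r)+(\varepsilon,0)$.

This profile is a simple curve that meets the axis only at $r=0$. The third piece is simple because its large semicircle meets $\{\rho=\varepsilon\}$ only at $r=1$. Apart from its end points, the sleeve lies above that semicircle, below the outer bead and the bubble, and to the right of the string. The shifted outer bead lies within distance $1+\varepsilon$ of $(0,5)$, so it misses the bubble. The string misses the bubble because bubble points with $z\le4$ have $\rho\ge\rho_\varepsilon>\varepsilon$.

Let $u^\varepsilon$ be the generated map. On the bubble, its Dirichlet energy is twice the area, which tends to $8\pi$. The sleeve has length at most $2$. With $L=\log(\varepsilon/\tau)=1/\varepsilon$, its energy is at most
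$$2\pi\big(\rho_\varepsilon^2L+4/L\big)=O(\varepsilon).$$
This is the capacity estimate. On the rest,
$$\int_{\omega\setminus B_\varepsilon}|\nabla u^\varepsilon-\nabla u_*|^2=2\pi\varepsilon^2\log(5/\varepsilon).$$

The profile is smooth and regular apart from finitely many corners, all close to right angles. Mollifying it near these corners at a sufficiently small scale keeps it simple and regular, and changes $u^\varepsilon$ arbitrarily little in $W^{1,2}$. We obtain smooth embeddings, still denoted $u^\varepsilon$, with
$$u^\varepsilon\to u_*\text{ in }L^2,\qquad\int_{B_\varepsilon}|\nabla u^\varepsilon|^2\to8\pi,\qquad\int_{\omega\setminus B_\varepsilon}|\nabla u^\varepsilon-\nabla u_*|^2\to0.\tag{2}$$

Hölder's inequality on $B_\varepsilon$ gives (b). Weak convergence and attainment in (c) follow directly from (2).

For every $\delta>0$ we have $f(F)\le(\mu_++\delta)|F|^2+C_\delta$. So (2) also gives
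$$\limsup_{\varepsilon\to0}I(\lambda u^\varepsilon)\le I(\lambda u_*)+8\pi\mu_+\lambda^2.$$
By Theorem 1, this is the upper bound in (d).

### Concentration is unavoidable

Let $p=2$, $u_k\in\mathrm{Inj}$ and $u_k\rightharpoonup u_*$. We first pass to a subsequence realizing whichever lower limit is being estimated. Further subsequences are not relabelled. Put $A=\{2\le r\le5\}$.

*Step 1: a comparison sequence.*

Replace $u_k(x)$ by $u_k(tx)$, with $t<1$ close to $1$, and then mollify. The change can be made arbitrarily small in $W^{1,2}$. Since mollifications converge uniformly, we may assume that $u_k$ is smooth on $\bar\omega$ and
$$u_k(\bar B_{3/2})\cap u_k(A)=\emptyset.\tag{3}$$
This is the only consequence of injectivity that we use.

Apply (T5) to $u_k-u_*$. Compose the resulting maps with the projections onto balls about $0$ whose radii tend to zero slowly, and add $u_*$. We obtain Lipschitz maps $v_k$ such that:

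- $v_k\to u_*$ uniformly;
- $|\nabla v_k|^2$ is equi-integrable;
- the sets $E_k=\{u_k\ne v_k\}$ satisfy $|E_k|\to0$.

We will prove
$$\liminf_k\int_{E_k}|\partial_1u_k\times\partial_2u_k|\ge4\pi.\tag{4}$$

*Step 2: good curves.*

Apply the one-dimensional inequality $\|g\|_\infty^2\le C\|g\|_{L^2}\|g\|_{W^{1,2}}$ to $u_k-u_*$ along circles and radial segments. Since $u_k\to u_*$ in $L^2$, this gives
$$\int_1^5\max_\theta|u_k-u_*|^2\,dr+\int_0^{2\pi}\max_{2\le r\le5}|u_k-u_*|^2\,d\theta\to0.$$
By Chebyshev's inequality we can choose positive $\eta_k\to0$, radii $s_k\in(1,3/2)$ and $t_k\in(2,5)$, and sets of angles $\Theta_k$ with $|\Theta_k|\to2\pi$, such that:

- $|u_k-u_*|\le\eta_k$ on $\partial B_{s_k}$, on $\partial B_{t_k}$, and on $G_k=\{2\le r\le5,\ \theta\in\Theta_k\}$;
- the curves $u_k|_{\partial B_{s_k}}$ and $v_k|_{\partial B_{s_k}}$ have uniformly bounded length.

Close $u_k|_{B_{s_k}}$ and $v_k|_{B_{s_k}}$ by cones with vertex $(0,0,2s_k-5)$. The diameters and areas of these cones tend to zero. Let $a_k$ and $b_k$ be the winding numbers of the two closed surfaces, and put $d_k=a_k-b_k$.

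The winding number of a closed Lipschitz surface $w$ is an integer-valued $BV$ function with compact support. Its derivative is minus the push-forward under $w$ of $(\partial_1w\times\partial_2w)\,dx$. The contributions of $u_k$ and $v_k$ cancel outside $E_k$. By equi-integrability,
$$|Dd_k|(\mathbb R^3)\le\int_{E_k}|\partial_1u_k\times\partial_2u_k|+o(1).\tag{5}$$

*Step 3: one bead has the wrong winding number.*

Since $v_k\to u_*$ uniformly, for large $k$ we have $b_k=1$ on $B(c_0,3/2)$ and $b_k=0$ on $B(c_1,3/2)$.

The set $G_k\cup\partial B_{t_k}$ is connected. Its image under $u_k$ misses $u_k(\bar B_{s_k})$ by (3). It also misses the cone, because it lies in $\{z\ge-1-\eta_k\}$ while the cone lies in $\{z\le-2+\eta_k\}$. So $a_k$ is constant on this image.

This constant cannot be both $0$ and $1$. Along a subsequence there is therefore a fixed $i\in\{0,1\}$ such that
$$d_k\text{ is a nonzero integer in a neighbourhood of every point of }u_k(G_k\cap A_i).\tag{6}$$

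*Step 4: enclosing that bead costs its area.*

Let $P(y)=(y-c_i)/|y-c_i|$. The map $P\circ u_*$ takes $A_i$ homeomorphically onto $S^2$ minus its poles, and takes $\partial A_i$ to the poles. By stability of the degree, $P(v_k(A_i))$ eventually contains any given compact set that avoids the poles.

The set $Z_k=A_i\setminus(G_k\setminus E_k)$ has measure tending to zero. By the area formula and equi-integrability, $\mathcal H^2(P(v_k(Z_k)))\to0$. Since $u_k=v_k$ on $A_i\setminus Z_k$, the set
$$\Sigma_k=P(u_k(A_i\setminus Z_k))$$
satisfies $\mathcal H^2(\Sigma_k)\to4\pi$.

Put $R_k=1-2\eta_k$ and let $\xi\in\Sigma_k$. By (6), the function $t\mapsto d_k(c_i+t\xi)$ is a nonzero integer on some subinterval of $(R_k,\infty)$. It vanishes for large $t$, so its essential variation there is at least $1$. Slicing in polar coordinates gives
$$|Dd_k|(\mathbb R^3)\ge R_k^2\int_{S^2}\operatorname{Var}\big(t\mapsto d_k(c_i+t\xi);(R_k,\infty)\big)\,d\mathcal H^2(\xi)\ge R_k^2\,\mathcal H^2(\Sigma_k).$$
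Together with (5), this proves (4).

*Step 5: conclusion.*

Since $|\nabla u_k|^2\ge2|\partial_1u_k\times\partial_2u_k|$, estimate (4) gives
$$\liminf_k\int_{E_k}|\nabla u_k|^2\ge8\pi.$$
As $\int_{E_k}|\nabla u_*|^2\to0$, this proves (c).

For (d), equi-integrability gives
$$I(\lambda u_k)=I(\lambda v_k)+\int_{E_k}f(\lambda\nabla u_k)+o(1).$$
Apply lower semicontinuity to the first term, and $f(F)\ge(\mu_--\delta)|F|^2-C_\delta$ to the second. Letting $\delta\to0$ yields
$$I_{\rm inj}(\lambda u_*)\ge I(\lambda u_*)+8\pi\mu_-\lambda^2.$$
Theorem 1 now gives the lower bound in (d).

Finally, let $W$ be neo-Hookean. In the definition of $V$ take $G^TG=F^TF+\mathrm{Id}$, and take $b=(G_1\times G_2)/|G_1\times G_2|^2$, where $G_1,G_2$ are the columns of $G$. Then $\det(G|b)=1$ and $|b|\le1$, so
$$\mu|F|^2\le f(F)\le\mu|F|^2+3\mu+H(1).$$
Thus $\mu_-=\mu_+=\mu$. ∎

**Remark.** Suppose $p=2$ and $W(\mathrm{Id})=0$. Then $f(F)=0$ whenever $F^TF<\mathrm{Id}$. For small $\lambda$, the map $\lambda u_*$ therefore has zero Le Dret–Raoult energy, while its energy under the injectivity constraint is finite and strictly positive.

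## 5. Proof of Theorem 3

The implication (c)⇒(a) is immediate.

### (a)⇒(b)

Let $u_k\to u$ locally uniformly, with $u_k$ continuous and injective. Let $n$ be the unit vector in the direction of $\partial_1u\times\partial_2u$. Fix $c>0$ with $|\nabla u\,\xi|\ge2c|\xi|$ on $\bar\omega$.

Choose a continuous function $r:\omega\to(0,1)$ such that $D_y=\bar B(y,r(y))$ lies in $\omega$ and $|\nabla u-\nabla u(y)|\le c$ on $D_y$. Then $u(D_y)$ is a graph over part of the tangent plane at $y$. Its boundary has distance at least $c\,r(y)$ from the normal line through $u(y)$.

For a fixed large $T$, define
$$s_k(x,y)=\deg\big((y',t)\mapsto u_k(y')+t\,n(y),\ \operatorname{int}D_y\times(0,T),\ u_k(x)\big).$$

Let $(x_0,y_0)\in\Delta$. Then $x_0\notin D_{y_0}$. On a small connected neighbourhood $N$ of $(x_0,y_0)$, independent of $k$, the degree is defined for all large $k$. Indeed, $u_k(x)$ avoids the image of the bottom of the cylinder by injectivity. It avoids that of the side because it is close to $u(y)$, and that of the top because $T$ is large. By homotopy invariance, $s_k$ is constant on $N$. Moreover,
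$$\begin{aligned}
s_k(x,y)&=0&&\text{if }u_k(x)-\mathbb R_+n(y)\text{ misses }u_k(D_y),\\
s_k(x,y)&=1&&\text{if }u_k(x)+\mathbb R_+n(y)\text{ misses }u_k(D_y).
\end{aligned}\tag{7}$$
In the first case there is no preimage. In the second, we may replace $(0,T)$ by $(-T,T)$ and then deform $u_k$ to the linearization of $u$ at $y$.

Suppose $(x,y_0)\in N$ and $u(x)$ lies strictly above the graph $u(D_{y_0})$, with $n(y_0)$ pointing up. By (7), $s_k=1$ on $N$ for all large $k$. A point strictly below gives $s_k=0$. The two cases cannot both occur. Hence the sheet of $x_0$ lies weakly on one side of the sheet of $y_0$, and the sheets are tangent.

Put $\sigma_k(x,y)=(2s_k(x,y)-1)\,n(y)$. Consider the fibre $x_1,\dots,x_m$ over a point $q$, with common unit normal $\nu$. For large $k$, the line $q+\mathbb R\nu$ meets each $u_k(D_{x_i})$, by the degree of the tangential projection. The preimages in $D_{x_i}$ of these intersections converge to $x_i$.

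Let $t_i^+$ and $t_i^-$ be the greatest and least heights of these intersections. By injectivity, heights belonging to different indices are distinct. Applying (7) at the highest and lowest intersection points gives
$$t_i^+>t_j^+\ \Rightarrow\ \sigma_k(x_i,x_j)=\nu,\qquad t_i^-<t_j^-\ \Rightarrow\ \sigma_k(x_i,x_j)=-\nu.$$
So $t_i^+>t_j^+$ forces $t_i^->t_j^-$, and then $\sigma_k(x_j,x_i)=-\nu$. Ordering the fibre by the $t_i^+$ gives (L2) for $\sigma_k$. In particular, on each $N$ we have $s_k\in\{0,1\}$ for large $k$.

Cover $\Delta$ by countably many of the neighbourhoods $N$. Choose a diagonal subsequence along which $s_k$ stabilizes on each of them. The limit $\sigma$ of the $\sigma_k$ is continuous and satisfies (L2). It satisfies (L1) by the one-sidedness argument above.

### (b)⇒(c)

Fix a compact set $K\subset\omega$. For $q\in u(K)$, list its fibre as in (L2). Choose a smooth field $X_q:\bar\omega\to\mathbb R^3$ equal to $i\nu$ near $x_i$.

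Every pair $(x,y)\in\Delta\cap K^2$ whose image is close to $q$ is close to some $(x_i,x_j)$ with $i\ne j$. By continuity of $\sigma$, such pairs satisfy $(X_q(x)-X_q(y))\cdot\sigma(x,y)>0$.

Take a finite smooth partition of unity $(\chi_q)$ near $u(K)$, subordinate to these neighbourhoods of the points $q$. Then $X=\sum_q(\chi_q\circ u)X_q$ is $C^1$, and
$$(X(x)-X(y))\cdot\sigma(x,y)>0\quad\text{on }\Delta\cap K^2.\tag{8}$$

We claim that $u+\varepsilon X$ is injective on $K$ for small $\varepsilon>0$. Otherwise, along a sequence $\varepsilon\to0$, there are distinct points $x_\varepsilon,y_\varepsilon\in K$ with the same image, converging to some $x,y$. Uniform local injectivity gives $x\ne y$, so $(x,y)\in\Delta$.

Let $g$ be the height above the sheet of $y$, measured in the direction $\sigma(x,y)$. It is a $C^1$ function near $u(y)$, with $\nabla g(u(y))=\sigma(x,y)$. By (L1),
$$0\le g(u(x_\varepsilon))-g(u(y_\varepsilon))=-\varepsilon\big[(X(x)-X(y))\cdot\sigma(x,y)+o(1)\big].$$
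This contradicts (8) and proves the claim.

Now take smooth embeddings $\phi_j:\bar\omega\to\omega$ converging to the identity in $C^1$, and apply the claim with $K=\phi_j(\bar\omega)$. For sufficiently small $\varepsilon_j$, the maps $(u+\varepsilon_jX_j)\circ\phi_j$ are embeddings converging to $u$ in $C^1$.

### The energy

Under (c), Theorem 1 gives $J^\pm(u)=I(u)$. Conversely, suppose $p>2$ and $J^-(u)<\infty$. Then $u$ is a weak $W^{1,p}$ limit, and hence a uniform limit, of maps in $\mathrm{Inj}$. So (a) holds. ∎
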